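\documentclass[english,a4paper]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title[Legendrian Curves and Contact Threefolds]{Legendrian Curves and\\
Contact Threefolds in Class $\sC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frantzen and Peternell which identifies
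the non-rationally connected contact threefolds in Fujiki's class $\sC$ as
projectivised tangent bundles of K\"ahler surfaces. One dimension count for
Legendrian curves replaces all bend-and-break arguments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{contact structure} on a connected complex manifold $X$ of dimension
$2n+1$ is an exact sequence of vector bundles
\[
0 \to F \to T_X \overset{\theta}{\to} L \to 0
\]
in which $L$ has rank one and the twisted form $\theta \wedge (d\theta)^n$ has
no zero. In particular $-K_X = (n+1)L$. The standard compact examples are
\begin{itemize}
\item the adjoint varieties of simple Lie groups, and
\item the bundles $\bP(T_Y)$ of tangent hyperplanes of compact manifolds $Y$.
\end{itemize}
One would like to know whether there are others.

A projective contact manifold is of the second kind unless it is Fano with
$b_2 = 1$, by \cite{KPSW00} and \cite{De02}; see \cite{Fu26} for an account of
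the recent classification in the Fano case. Non-projective compact K\"ahler
contact manifolds are of the second kind by work of Liu \cite{Liu26}. These
results use the cone theorem to obtain families of rational curves which do not
split. That method is not available if $X$ is only in \emph{class $\sC$}, that
is, bimeromorphic to a compact K\"ahler manifold: on such a manifold an
effective curve can even be homologous to zero. Frantzen and Peternell
\cite{FP11} nevertheless proved the following.

\begin{theorem*}
If a compact contact threefold $X$ lies in class $\sC$ and is not rationally
connected, then $X \simeq \bP(T_Y)$ for a compact K\"ahler surface $Y$.
Consequently $X$ is itself K\"ahler.
\end{theorem*}

Their proof is the only one we know of. Its main task is to show that a certain
covering family of rational curves of $L$-degree one does not split. A component
of positive degree of a split member is deformed, but its deformations may stay
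inside a surface. There it is broken again and again, and intersection theory on
normal Moishezon surfaces is used to make the process terminate. This is done
separately for rational quotients of dimension two and one.

In this note we deform the same component, but \emph{only through curves tangent
to $F$}. For a curve of degree $d \geq 1$ this imposes $d-1$ equations on at
least $2d$ parameters, so at least two parameters remain. A surface carries only
a one-parameter family of curves tangent to $F$. Hence the deformations fill an
open subset of $X$ (Proposition \ref{move}). As only one rational curve tangent
to $F$ passes through a very general point, the component is itself a member of
the covering family, and Zariski's main theorem finishes the argument. No curve
has to be broken, no induction occurs, and the two kinds of rational quotient
differ only in the elementary Lemma \ref{start}.

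The frame of the proof is that of \cite{FP11}: uniruledness, the rational
quotient, and Zariski's main theorem for the graph of the family. Lemma
\ref{point} is due to Kebekus \cite{Keb01}; we include its short proof. The
number of parameters of a smooth rational curve tangent to $F$ was found by
Bryant \cite{Br91}. The description of tangency as the vanishing of a section of
a vector bundle is used in enumerative geometry, see \cite{LV11} and
\cite[Theorem 2.1]{Am19}. For unsplit families of degree one, a covering
statement appears in \cite[Proposition 2.9]{KPSW00}, and uniqueness of leaves in
the fibres of the rational quotient is also exploited in
\cite[Section 3.3]{Liu26}. Our contribution is to apply the parameter count to
the possibly singular components of a degenerate curve. We do not treat
rationally connected threefolds; for those with $b_2 = 1$ see \cite{BP12}.

\section{Uniruledness and Legendrian curves}

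Throughout, $X$ is a compact contact threefold in class $\sC$, so that
$-K_X = 2L$. Rational curves are irreducible and reduced, but may be singular.
We first recall how their existence is deduced in \cite[Theorem 2.2]{FP11}.

\begin{proposition}\label{uniruled}
The threefold $X$ is uniruled.
\end{proposition}

\begin{proof}
Suppose not, and choose a modification $\mu\colon \hat X \to X$ with $\hat X$ a
K\"ahler manifold. A non-uniruled compact K\"ahler threefold has
pseudo-effective canonical bundle (\cite{BDPP13}, \cite[Corollary 1.2]{Bru06}).
Hence $K_X = \mu_*K_{\hat X}$ is pseudo-effective, and so is
$N = \mu^*L^{-1}$. By Demailly's theorem \cite{De02}, for a pseudo-effective
line bundle $N$ on a compact K\"ahler manifold, every section $\eta$ of
$\Omega^1 \otimes N^{-1}$ satisfies $\eta \wedge d\eta = 0$. This fails for
$\eta = \mu^*\theta$.
\end{proof}

\begin{definition}
An irreducible curve in $X$ is \emph{Legendrian} if $\theta$ restricts to zero
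on its smooth part. A \emph{line} is a rational curve $C$ with $L \cdot C = 1$.
\end{definition}

If $f\colon \bP_1 \to X$ is a map with $\deg f^*L = d$, then $f^*\theta$ is a
section of $\Omega^1_{\bP_1} \otimes f^*L \simeq \sO(d-2)$. So $f^*\theta = 0$
if $d = 1$; in particular, lines are Legendrian. On the other hand,
\begin{equation}\label{nosurface}
\theta|_\Sigma \not\equiv 0
\quad \text{for every locally closed smooth surface } \Sigma \subset X,
\tag{$\star$}
\end{equation}
since otherwise $d\theta$ would vanish on $T_\Sigma = F|_\Sigma$.

\begin{notation}
We write $\sB(X)$ for the Barlet space of effective $1$-cycles on $X$. Its
topology is that of convergence of currents. A cycle is \emph{prime} if it is an
irreducible curve with multiplicity one.
\end{notation}

We need the following general results, none of which involves the contact
structure.

\begin{fact}\label{standard}\leavevmode
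\begin{enumerate}
\item The irreducible components of $\sB(X)$ are compact \cite{Fuj78,Ca80}, and
the prime cycles form a Zariski open subset of $\sB(X)$ \cite{BM19}.
\item Near a smooth rational curve with trivial normal bundle, $\sB(X)$ is a
smooth surface. It parametrises a smooth family of rational curves which fill an
open subset of $X$ \cite{Kod62}.
\item For every $f\colon \bP_1 \to X$ one has
$\dim_f \Hom(\bP_1,X) \geq \deg f^*(-K_X) + 3$; see
\cite[Theorem II.1.2]{Ko96} and, for the analytic category, \cite{Na79}.
\end{enumerate}
\end{fact}

The next proposition is the heart of the proof.

\begin{proposition}\label{move}
Let $C \subset X$ be a Legendrian rational curve with $L \cdot C \geq 1$, and
let $X' \subset X$ be dense in the Euclidean topology. Then $C$ is a limit in
$\sB(X)$ of Legendrian rational curves which meet $X'$.
\end{proposition}

\begin{proof}
Put $d = L \cdot C$, let $f\colon \bP_1 \to C$ be the normalisation, and let $H$
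be a neighbourhood of $f$ in the reduced space $\Hom(\bP_1,X)$. The cycle
$g_*[\bP_1]$ depends continuously on $g \in H$, so for $H$ small it is prime of
$L$-degree $d$. Thus each $g \in H$ is the normalisation of its image, and the
elements of $H$ with a given image lie in a single orbit of the $3$-dimensional
group $\Aut(\bP_1)$. Since $H$ can be taken arbitrarily small, it suffices to
find $g \in H$ with $g^*\theta = 0$ whose image meets $X'$.

As $d \geq 1$, we have $h^1(\sO(d-2)) = 0$ and $h^0(\sO(d-2)) = d-1$. Therefore
the spaces $H^0(\Omega^1_{\bP_1} \otimes g^*L)$ form a vector bundle of rank
$d-1$ on $H$. Its holomorphic section $g \mapsto g^*\theta$ vanishes at $f$. By
Fact \ref{standard}(3), the zero set has dimension at least
\[
(2d+3) - (d-1) = d+4 \geq 5.
\]
Choose in this zero set a connected, locally closed manifold $M$ with
$\dim M \geq 5$, and consider the evaluation map
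$e\colon M \times \bP_1 \to X$. If $e$ has generic rank $3$, its image contains
an open set, hence meets $X'$, and we are done. The generic rank is not $1$,
for then an open subset of $M$ would lie in one $\Aut(\bP_1)$-orbit.

Suppose the generic rank is $2$. Then there are an open set $M' \subset M$ and a
disc $D \subset \bP_1$ such that $e$ maps $M' \times D$ submersively to a
locally closed smooth surface $\Sigma$. By \eqref{nosurface} we may assume,
after shrinking, that $\theta|_\Sigma$ has no zero and that its integral curves
are the fibres of a submersion $u\colon \Sigma \to \bC$ with connected fibres.
For $g \in M'$ the set $g(D)$ is an open piece of one such fibre. So, for a
fixed $z \in D$, the number $u(g(z))$ determines the curve $g(\bP_1)$. Each
non-empty level set of the holomorphic function $g \mapsto u(g(z))$ on $M'$
therefore lies in one $\Aut(\bP_1)$-orbit. But it has dimension at least $4$, a
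contradiction.
\end{proof}

We also need to know that a line cannot move with one point fixed. The
computation is that of \cite[Propositions 3.1 and 4.1]{Keb01}.

\begin{lemma}\label{point}
Let $\Delta$ be a disc and let $g\colon \Delta \times \bP_1 \to X$ be a
holomorphic map such that $g^*L$ has degree one on the curves
$\{s\} \times \bP_1$. If $g(s,0)$ is independent of $s$, then $g$ has rank at
most $1$ everywhere.
\end{lemma}

\begin{proof}
The form $g^*\theta$ restricts to zero on each $\{s\} \times \bP_1$, so
$g^*\theta = h\,ds$ for a section $h$ of $g^*L$. Trivialise $L$ near the point
$g(s,0)$ and let $z$ be the coordinate on $\bP_1$. Near $z = 0$ we then have
\[
g^*\theta = h\,ds, \qquad g^*d\theta = \partial_z h \; dz \wedge ds.
\]
Along $z = 0$ the differential of $g$ kills $\partial_s$, so both $h$ and
$\partial_z h$ vanish there. A section of $\sO(1)$ with a double zero is zero.
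Hence $g^*\theta = 0$, and \eqref{nosurface} gives the claim.
\end{proof}

\section{The case of a positive-dimensional rational quotient}

From now on $X$ is not rationally connected. By Campana \cite{Ca92,Ca04}, a
compact manifold in class $\sC$ has a \emph{rational quotient}
\[
r\colon X \dashrightarrow Q.
\]
This map is holomorphic and proper on a dense Zariski open set, and its fibre
through a very general point $x$ consists exactly of the points which can be
joined to $x$ by a chain of rational curves. Here ``very general'' means outside
a countable union of proper analytic subsets. By our assumption and Proposition
\ref{uniruled}, the dimension of $Q$ is $1$ or $2$.

\begin{lemma}\label{start}
The threefold $X$ contains a smooth line $l$ with trivial normal bundle. At most
one Legendrian rational curve passes through a very general point of $X$.
\end{lemma}

\begin{proof}
Let $S$ be the fibre of $r$ through a very general point $x$. It is smooth, has
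trivial normal bundle, and contains every rational curve through $x$. Note that
any smooth rational curve with trivial normal bundle is a line, by adjunction.
If $\dim Q = 2$, then $S \simeq \bP_1$ and both claims follow.

If $\dim Q = 1$, then $S$ is a rationally connected surface in class $\sC$,
hence a rational surface. It is not $\bP_2$, because $K_S = -2L|_S$. So $S$ has
a fibration with general fibre $l \simeq \bP_1$. The normal bundle of $l$ in $X$
is an extension of $\sO$ by $\sO$, hence trivial. By \eqref{nosurface} and the
generality of $x$, the form $\theta|_S$ is non-zero at $x$. It therefore has a
unique germ of integral curve at $x$, and every Legendrian rational curve
through $x$ contains this germ.
\end{proof}

Let $Y$ be the normalisation of the irreducible component of $\sB(X)$ containing
$l$. By Fact \ref{standard} it is a compact surface. Let $(l_y)_{y \in Y}$ be
the corresponding family of cycles, and $Z = \{(y,x) \mid x \in l_y\}$ its graph:
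\[
\xymatrix{ Z \ar[r]^p \ar[d]_q & X \\ Y }
\]
The general $l_y$ is prime, so $Z$ is an irreducible compact threefold. The
image of $p$ contains an open set, so $p$ is surjective. We identify
$p^{-1}(x)$ with
\[
Y(x) = \{ y \in Y \mid x \in l_y \}.
\]

\begin{lemma}\label{family}\leavevmode
\begin{enumerate}
\item For every $y \in Y$ we have $L \cdot l_y = 1$, and all components of $l_y$
are Legendrian rational curves.
\item For every $x \in X$ the set $Y(x)$ is connected.
\item Every Legendrian rational curve $C$ with $L \cdot C \geq 1$ is equal, as a
cycle, to some $l_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The degree is constant in the family. By Fact \ref{standard}(2) and generic
smoothness, a desingularisation of $Z$ has general fibre $\bP_1$ over $Y$. So
there is a dense Zariski open set $Y_0 \subset Y$ over which the $l_y$ are
pairwise distinct lines. Given any $y$, pull the family back to a disc through
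$y$ which meets $Y_0$, and desingularise its graph. We get a fibration with
general fibre $\bP_1$, all of whose fibres have rational components. Hence the
components of $l_y$ are rational. They are Legendrian because the $L$-valued
current $\theta \wedge [l_y]$ depends continuously on $y$ and vanishes for
$y \in Y_0$.

(2) Let $X'$ be the set of very general points, in the sense of Lemma
\ref{start}, which lie outside $p(q^{-1}(Y \setminus Y_0))$. The latter set has
dimension at most $2$, so $X'$ is dense. For $x \in X'$, Lemma \ref{start} shows
that $Y(x)$ is a single point $y$ and that $l_y$ is the only Legendrian rational
curve through $x$. Thus $p$ is bimeromorphic. Since $X$ is smooth, the fibres of
$p$ are connected by Zariski's main theorem.

(3) We have just seen that every Legendrian rational curve meeting $X'$ is one
of the $l_y$. By Proposition \ref{move}, $C$ is a limit of such curves, and $Y$
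is compact.
\end{proof}

\begin{proposition}\label{iso}
Every $l_y$ is a line, and $p\colon Z \to X$ is biholomorphic.
\end{proposition}

\begin{proof}
We first show that a prime member of the family meets no other member:
\begin{equation}\label{alone}
\text{if $l_y$ is prime and $x \in l_y$, then $Y(x) = \{y\}$.}
\tag{$\star\star$}
\end{equation}
Otherwise the connected analytic set $Y(x)$ contains a germ of an irreducible
curve $B$ through $y$. Being prime is an open condition, so the cycles over $B$
are lines through $x$. Over a small disc $\Delta$ around a general point of $B$,
a desingularisation of $q^{-1}(B)$ is isomorphic to $\Delta \times \bP_1$ and
the preimage of $x$ contains a section, which we may take to be
$\Delta \times \{0\}$. The induced map $\Delta \times \bP_1 \to X$ has generic
rank $2$, because $Y \to \sB(X)$ is finite. This contradicts Lemma \ref{point}.

Now let $y \in Y$ be arbitrary. Since $L \cdot l_y = 1$, some component $C$ of
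$l_y$ has $L \cdot C \geq 1$. By Lemma \ref{family}(1) and (3), $C = l_{y'}$ for
some $y' \in Y$. This prime member meets $l_y$, so $y = y'$ by \eqref{alone}.
Hence every $l_y$ is prime, and is therefore a line. Now \eqref{alone} says that
$p$ is bijective, and since $X$ is smooth, $p$ is biholomorphic.
\end{proof}

We obtain a holomorphic map $\pi = q \circ p^{-1}\colon X \to Y$ whose fibres,
as sets, are the lines $l_y$. The remaining step is standard; compare
\cite[Theorem 2.12]{KPSW00}.

\begin{proposition}\label{bundle}
The surface $Y$ is smooth, and $X \simeq \bP(T_Y)$ over $Y$.
\end{proposition}

\begin{proof}
Fix $y \in Y$ and a small smooth surface $\Sigma \subset X$ which meets $l_y$
transversally in a single smooth point of $l_y$. As $l_y$ has multiplicity one,
each nearby member of the family meets $\Sigma$ exactly once. So, after
shrinking $\Sigma$, the map $\pi|_\Sigma$ is a bijection onto a neighbourhood of
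$y$. It is biholomorphic because $Y$ is normal. Hence $Y$ is smooth and the
fibres of $\pi$ are generically reduced.

As an equidimensional map between manifolds, $\pi$ is flat and its fibres are
local complete intersections. They are thus reduced and irreducible, and have
the same arithmetic genus $0$ as $l$. So all fibres are smooth rational curves
and $\pi$ is a submersion.

The fibres being Legendrian, $\theta$ factors through a surjection
$\pi^*T_Y \to L$. This defines a map $\varphi\colon X \to \bP(T_Y)$ over $Y$
with $\varphi^*\sO(1) \simeq L$. It has degree $L \cdot l_y = 1$ on every fibre,
so it is an isomorphism.
\end{proof}

The image of a compact K\"ahler manifold lies in class $\sC$ \cite{Va89}, so $Y$
does. Therefore $b_1(Y)$ is even, and a compact surface with even first Betti
number is K\"ahler \cite[Theorem IV.3.1]{BHPV04}. The projectivisation of a
vector bundle on a compact K\"ahler manifold is again K\"ahler. This completes
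the proof of the theorem stated in the introduction, in the following form.

\begin{theorem}\label{main}
Let $X$ be a compact contact threefold in class $\sC$ which is not rationally
connected. Then the lines on $X$ are parametrised by a compact K\"ahler surface
$Y$, there is an isomorphism $(X,L) \simeq (\bP(T_Y),\sO(1))$, and $X$ is
K\"ahler. \qed
\end{theorem}

\begin{remark}
The two cases of \cite{FP11} can be read off afterwards. If $\dim Q = 2$, the
general $l_y$ is a fibre of $r$, so $\pi$ is the rational quotient. If
$\dim Q = 1$, then $\pi$ maps a very general fibre of $r$ onto a rational curve.
In that case $Y$ is a uniruled K\"ahler surface, so $Y$ and $X$ are projective.
\end{remark}

\end{document}
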